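% Claude. Autonomous unpublished manuscript
\magnification=1200
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\K{{\cal K}}
\def\C{{\bf C}}
\def\hal{{\vrule height 10pt width 4pt depth 0pt}}

\centerline{\bf Naimark's problem and the polar decomposition}
\bigskip
\bigskip

{\narrower{
\noindent \it
We give a short proof, in ZFC, that every simple, separable, unital,
infinite dimensional C*-algebra is contained in a counterexample to Naimark's
problem with $2^{\aleph_0}$ generators. The counterexample is obtained in a
single step, by adjoining unitaries which come from polar decompositions, and
the only substantial tool is Kadison's transitivity theorem. In particular we
recover the theorem of Akemann and Weaver that the diamond principle yields a
counterexample with $\aleph_1$ generators, together with their independence
result.
\bigskip}}

Up to unitary equivalence, the algebra $\K(H)$ of compact operators on a
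Hilbert space $H$ has exactly one irreducible representation (irrep). Naimark
[10] asked whether any C*-algebra not of this form can have the same property.
Such an algebra is called a {\it counterexample to Naimark's problem}.
Rosenberg [12] proved that its irrep could not act on a separable Hilbert
space, and Glimm's theorem [6] gives another proof that the algebra itself
could not be separable.
\medskip

The first counterexample was found by Akemann and Weaver [1, Theorem 5]. It
has $\aleph_1$ generators and is built by a transfinite iteration of crossed
products. Jensen's principle $\diamondsuit$ anticipates the pure states of the
final algebra, and a strengthening of the Kishimoto-Ozawa-Sakai homogeneity
theorem [8] supplies the automorphisms. Calder\'on and Farah [2] later replaced
$\diamondsuit$ by a weaker guessing principle together with the continuum
hypothesis.
\medskip

In 2026 Tanaka [14] removed all extra axioms, and a different ZFC construction,
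by an iteration of reduced HNN extensions, was given by OpenAI [11]. Both still
rely on [8]. Tanaka's is the more direct of the two. He starts with the CAR
algebra and uses homogeneity to carry a decreasing sequence of projections from
a product state to one pure state in each equivalence class. Successive
differences of these projections are matched by partial isometries, whose
strong sums are completed to unitaries. The irreps of the resulting algebra are
identified by forming these strong limits anew in each of them. (He also
obtains results on traces, which we do not pursue.)
\medskip

Our proof follows Tanaka's overall plan [14, Sections 3 and 4]. We take the
direct sum of one irrep from each class of a separable algebra $\A$ and adjoin
unitaries which link a distinguished vector to a vector in each summand. An
irrep of the enlarged algebra must contain a copy of the distinguished vector,
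since otherwise it would remain irreducible on $\A$, and that copy generates a
copy of the whole direct sum.
\medskip

What is new is the source of the unitaries. Given inequivalent pure states $f$
and $g$, we find one element $a \in \A$ such that, in every representation, the
kernel of $a$ consists of the vectors belonging to $f$ and the kernel of $a^*$
consists of those belonging to $g$ (Lemma 2). It is a product of three factors,
and it exists because a noninvertible self-adjoint operator cannot be
surjective. The unitary we adjoin is the one in the polar decomposition
$a = u|a|$. This single relation replaces the projections, the partial
isometries, and the strong limits. The homogeneity theorem is no longer needed,
nor is any special feature of the CAR algebra, so $\A$ can be an arbitrary
simple, separable, unital, infinite dimensional C*-algebra.
\bigskip
\bigskip

\noindent {\bf 1. Prescribing the kernels of an element and its adjoint}
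\bigskip

Representations of unital algebras are assumed to be unital. We write
$(\pi_f, H_f, \xi_f)$ for the GNS triple of a state $f$ on $\A$, and call two
pure states equivalent if their GNS representations are. If $\rho$ represents
$\A$ on $K$, a unit vector $\eta \in K$ {\it induces} $f$ if
$f(x) = \langle \rho(x)\eta, \eta\rangle$ for all $x \in \A$. In that case
$\pi_f(x)\xi_f \mapsto \rho(x)\eta$ extends to an isometry $V: H_f \to K$ which
intertwines $\pi_f$ with $\rho$ and takes $\xi_f$ to $\eta$. We call $V$ the
{\it GNS isometry} of $\eta$. Recall that the adjoint of an intertwiner is an
intertwiner, and that by Schur's lemma inequivalent irreps have no nonzero
intertwiners.
\medskip

We use the cases $n = 1, 2$ of Kadison's transitivity theorem in its unitary
form ([7]; see [4, Theorem 2.8.3] or [13, Theorem 1.21.16]): {\it If
$\pi_1, \ldots, \pi_n$ are mutually inequivalent irreps of a unital C*-algebra
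$\A$, and $\xi_j$ and $\eta_j$ are unit vectors in the space of $\pi_j$, then
there is a unitary $w \in \A$ with $\pi_j(w)\xi_j = \eta_j$ for all $j$.}
\medskip

Say that $a \in \A$ {\it isolates} the state $f$ if, for every representation
$\rho$ of $\A$, the unit vectors in $\ker \rho(a)$ are precisely the unit
vectors which induce $f$. The first lemma is well known (see, e.g.,
[3, Corollary 2.8]).
\bigskip

\noindent {\bf Lemma 1.} {\it Every pure state $f$ on a separable unital
C*-algebra $\A$ is isolated by a positive element.}
\medskip

\noindent {\it Proof.} Let $(x_n)$ be dense in the unit ball of the closed left
ideal $L = \{x \in \A: \pi_f(x)\xi_f = 0\}$, and put
$h = \sum 2^{-n}x_n^*x_n \in L$. If $\eta$ induces $f$ then
$\|\rho(h)\eta\|^2 = f(h^2) = 0$.
\medskip

Conversely, let $\eta$ be a unit vector in $\ker\rho(h)$. Then
$\sum 2^{-n}\|\rho(x_n)\eta\|^2 = 0$, so $\rho(L)\eta = 0$ and the linear map
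$\pi_f(x)\xi_f \mapsto \rho(x)\eta$ is well-defined. By transitivity every unit
vector of $H_f$ has the form $\pi_f(w)\xi_f$ with $w$ unitary, and its image
$\rho(w)\eta$ is again a unit vector. So the map is an isometry, and
$\langle\rho(x)\eta, \eta\rangle = \langle\pi_f(x)\xi_f, \xi_f\rangle = f(x)$
for all $x \in \A$.\hfill\hal
\bigskip

\noindent {\bf Lemma 2.} {\it If $f$ and $g$ are inequivalent pure states on a
simple, separable, unital C*-algebra $\A$, then there exists $a \in \A$ such
that $a$ isolates $f$ and $a^*$ isolates $g$.}
\medskip

\noindent {\it Proof.} Let $h$ and $k$ be positive elements which isolate $f$
and $g$, respectively. Since $\pi_f(h)\xi_f = 0$, the element $h$ is not
invertible. Simplicity makes $\pi_g$ faithful, so the self-adjoint operator
$\pi_g(h)$ is not invertible, and hence not surjective. Choose a unit vector
$\beta \in H_g$ outside its range. In the same way choose a unit vector
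$\alpha \in H_f$ outside the range of $\pi_f(k)$. By transitivity there is a
unitary $w \in \A$ with $\pi_g(w)\beta = \xi_g$ and $\pi_f(w)\xi_f = \alpha$.
Thus
$$\xi_g \notin {\rm ran}\, \pi_g(wh) \qquad {\rm and} \qquad
\xi_f \notin {\rm ran}\, \pi_f(w^*k). \eqno{(*)}$$

Put $a = kwh$ and let $\rho$ be any representation of $\A$. Clearly
$\ker\rho(h) \subseteq \ker\rho(a)$. If the inclusion were proper, then
$\ker\rho(k)$ would contain a unit vector of the form $\eta = \rho(wh)\zeta$.
This vector would induce $g$, and its GNS isometry $V$ would give
$$\xi_g = V^*\eta = V^*\rho(wh)\zeta = \pi_g(wh)V^*\zeta,$$
contrary to $(*)$. So $\ker\rho(a) = \ker\rho(h)$, and $a$ isolates $f$. The
same argument applied to $a^* = hw^*k$, using the second half of $(*)$, shows
that $\ker\rho(a^*) = \ker\rho(k)$. So $a^*$ isolates $g$.\hfill\hal
\bigskip
\bigskip

\noindent {\bf 2. Construction of the counterexample}
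\bigskip

As usual $|a| = (a^*a)^{1/2}$. In any representation, the relation $a = u|a|$
determines $u$ on the orthogonal complement of the kernel of $a$. We use this
in the following form.
\bigskip

\noindent {\bf Lemma 3.} {\it Let $\B$ be a unital C*-algebra generated by a
unital C*-subalgebra $\A$ and a family of unitaries $u_i$, and suppose that
$a_i \in \A$ satisfy $a_i = u_i|a_i|$. Let $\sigma$ and $\rho$ be
representations of $\B$, and let $T$ be a bounded operator with
$T\sigma(x) = \rho(x)T$ for all $x \in \A$. If $T\sigma(u_i)$ and $\rho(u_i)T$
agree on $\ker\sigma(a_i)$ for every $i$, then $T\sigma(x) = \rho(x)T$ for all
$x \in \B$.}
\medskip

\noindent {\it Proof.} Both $a_i$ and $|a_i|$ lie in $\A$, so
$$T\sigma(u_i)\sigma(|a_i|) = T\sigma(a_i) = \rho(a_i)T
= \rho(u_i)\rho(|a_i|)T = \rho(u_i)T\sigma(|a_i|).$$
Thus $T\sigma(u_i)$ and $\rho(u_i)T$ agree on the closure of the range of
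$\sigma(|a_i|)$, which is $(\ker\sigma(a_i))^\perp$, and hence they are equal.
Multiplying by $\rho(u_i^*)$ on the left and by $\sigma(u_i^*)$ on the right
gives $\rho(u_i^*)T = T\sigma(u_i^*)$. The conclusion follows, as $\A$, the
$u_i$, and the $u_i^*$ generate $\B$ as a Banach algebra.\hfill\hal
\bigskip

\noindent {\bf Theorem 4.} {\it Every simple, separable, unital, infinite
dimensional C*-algebra $\A$ is unitally contained in a counterexample to
Naimark's problem which has at most $2^{\aleph_0}$ generators.}
\medskip

\noindent {\it Proof.} Choose one pure state $f_i$ ($i \in I$) from each
equivalence class, with GNS triple $(\pi_i, H_i, \xi_i)$, and single out an
index $0 \in I$. A state is determined by its values on a countable dense set,
so $|I| \leq 2^{\aleph_0}$. Identify $\A$ with its image under the faithful
representation $\bigoplus \pi_i$ on $H = \bigoplus H_i$. For each $i$ choose
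$a_i \in \A$ such that $a_i$ isolates $f_0$ and $a_i^*$ isolates $f_i$. For
$i \neq 0$ this is possible by Lemma 2, and for $i = 0$ we take $a_0$ positive,
by Lemma 1.
\medskip

A unit vector in $H$ which induces $f_i$ is a multiple of $\xi_i$, because by
Schur's lemma its GNS isometry $H_i \to H$ is a multiple of the inclusion.
Therefore $\ker a_i = \C\xi_0$ and $\ker a_i^* = \C\xi_i$. The partial isometry
in the polar decomposition of $a_i$ then maps $\xi_0^\perp$ onto
$\xi_i^\perp$, so there is a unique unitary $u_i$ on $H$ with
$$a_i = u_i|a_i| \qquad {\rm and} \qquad u_i\xi_0 = \xi_i.$$
Note that $u_0 = 1$. Let $\B$ be the C*-algebra generated by $\A$ and the
$u_i$. It has at most $2^{\aleph_0}$ generators. It is also unital and infinite
dimensional, which no algebra of compact operators is. It remains to show that
any irrep $\rho$ of $\B$, on a Hilbert space $K$, is equivalent to the identity
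representation on $H$.
\medskip

Every $a_i$ isolates $f_0$, so the subspace $N = \ker\rho(a_i)$ does not depend
on $i$. Since $a_i^*u_i = |a_i|$, we have
$$\ker\rho(a_i^*) = \rho(u_i)N. \eqno{(**)}$$
Suppose $N = 0$. Then by Lemma 3, with $\sigma = \rho$, every operator which
commutes with $\rho(\A)$ commutes with $\rho(\B)$ and so is a scalar. Hence
$\rho|_{\A}$ is irreducible, and therefore equivalent to some $\pi_i$. But
$\pi_i(a_i^*)\xi_i = 0$, so $\ker\rho(a_i^*) \neq 0$, contradicting $(**)$.
\medskip

We may thus choose a unit vector $\eta \in N$. By $(**)$ the vector
$\rho(u_i)\eta$ induces $f_i$ on $\A$; let $V_i: H_i \to K$ be its GNS
isometry. For $i \neq j$ Schur's lemma gives $V_i^*V_j = 0$, so the $V_i$
combine to an isometry $V: H \to K$ with $Vx = \rho(x)V$ for all $x \in \A$.
Moreover $V\xi_0 = \eta$, and so
$$Vu_i\xi_0 = V\xi_i = \rho(u_i)\eta = \rho(u_i)V\xi_0$$
for every $i$. As $\ker a_i = \C\xi_0$, Lemma 3 shows that $Vx = \rho(x)V$ for
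all $x \in \B$. The range of $V$ is then a nonzero closed subspace which is
invariant under $\rho(\B)$, so it equals $K$. Hence $V$ is the required unitary
equivalence.\hfill\hal
\bigskip

The number of generators cannot be lowered. This is [1, Proposition 6], where
it is deduced from Glimm's work. To keep the paper self-contained we include a
direct proof, along the lines of the classical proof of Rosenberg's theorem
(compare [5, Corollary 5.5.6]).
\bigskip

\noindent {\bf Proposition 5.} {\it Any set which generates a counterexample to
Naimark's problem has at least $2^{\aleph_0}$ elements.}
\medskip

\noindent {\it Proof.} Let $\B$ be a counterexample, with irrep $\pi$ on $H$.
Irreps separate points, and every proper closed ideal is annihilated by an
irrep, so $\pi$ is faithful and $\B$ is simple. Let $\D \cong C_0(X)$ be a
maximal abelian C*-subalgebra of $\B$.
\medskip

Suppose $X$ has an isolated point, and let $p \in \D$ be its characteristic
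function. Every self-adjoint element of $p\B p$ commutes with $\D$ and hence
lies in $\D$, so $p\B p = \C p$. By irreducibility $\pi(p)$ has rank one, and
so $\pi(\B)$ contains $\K(H)$. Simplicity then forces $\B \cong \K(H)$, which is
excluded. Thus $X$ is a nonempty locally compact Hausdorff space without
isolated points. Any compact subset with nonempty interior therefore contains
two disjoint sets of the same kind, and repeated splitting shows that
$|X| \geq 2^{\aleph_0}$.
\medskip

For $t \in X$, evaluation at $t$ extends to a pure state on $\B$. Since $\pi$ is
the only irrep, this state is induced by a unit vector $\zeta_t \in H$.
Expanding the square gives $\|\pi(d)\zeta_t - d(t)\zeta_t\|^2 = 0$ for all
$d \in \D$, so the $\zeta_t$ are mutually orthogonal. Hence every dense subset
of $H$ has at least $2^{\aleph_0}$ elements. On the other hand, if $S$ generates
$\B$, then applying the $*$-polynomials in $S$ with rational complex
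coefficients to a fixed nonzero vector produces a dense subset of $H$ of
cardinality at most $\max(|S|, \aleph_0)$. So $|S| \geq 2^{\aleph_0}$.\hfill\hal
\bigskip

\noindent {\bf Corollary 6.} {\it A counterexample to Naimark's problem with
$\aleph_1$ generators exists if and only if the continuum hypothesis holds. In
particular, one exists under $\diamondsuit$, and if ZFC is consistent then it
neither proves nor refutes that one exists.}
\bigskip

To obtain the equivalence, which is due to Tanaka [14], apply Theorem 4 to the
CAR algebra $\bigotimes_1^\infty M_2(\C)$ for one direction and use Proposition
5 for the other. The remaining assertions are Theorem 5 and Corollary 7 of [1].
They follow because $\diamondsuit$ implies the continuum hypothesis and the
continuum hypothesis is independent of ZFC [9].
\bigskip
\bigskip

\noindent [1] C.\ Akemann and N.\ Weaver, Consistency of a counterexample to
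Naimark's problem, {\it Proc.\ Natl.\ Acad.\ Sci.\ USA \bf 101} (2004),
7522-7525.
\medskip

\noindent [2] D.\ Calder\'on and I.\ Farah, Can you take Akemann-Weaver's
$\diamondsuit_{\aleph_1}$ away?, arXiv:2006.06886.
\medskip

\noindent [3] R.\ Clou\^atre and I.\ Thompson, Minimal boundaries for operator
algebras, arXiv:2208.05919.
\medskip

\noindent [4] J.\ Dixmier, {\it C*-Algebras}, North-Holland, 1977.
\medskip

\noindent [5] I.\ Farah, {\it Combinatorial Set Theory of C*-Algebras},
Springer, 2019.
\medskip

\noindent [6] J.\ Glimm, Type I C*-algebras, {\it Ann.\ of Math.\ \bf 73}
(1961), 572-612.
\medskip

\noindent [7] J.\ Glimm and R.\ V.\ Kadison, Unitary operators in C*-algebras,
{\it Pacific J.\ Math.\ \bf 10} (1960), 547-556.
\medskip

\noindent [8] A.\ Kishimoto, N.\ Ozawa, and S.\ Sakai, Homogeneity of the pure
state space of a separable C*-algebra, {\it Canad.\ Math.\ Bull.\ \bf 46}
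(2003), 365-372.
\medskip

\noindent [9] K.\ Kunen, {\it Set Theory: An Introduction to Independence
Proofs}, North-Holland, 1980.
\medskip

\noindent [10] M.\ A.\ Naimark, On a problem in the theory of rings with
involution, {\it Uspehi Matem.\ Nauk \bf 6} (1951), 160-164 (Russian).
\medskip

\noindent [11] OpenAI, A counterexample to Naimark's problem in ZFC, preprint,
September 2026, github.com/openai/math.
\medskip

\noindent [12] A.\ Rosenberg, The number of irreducible representations of
simple rings with no minimal ideals, {\it Amer.\ J.\ Math.\ \bf 75} (1953),
523-530.
\medskip

\noindent [13] S.\ Sakai, {\it C*-Algebras and W*-Algebras}, Springer-Verlag,
1971.
\medskip

\noindent [14] R.\ Tanaka, A separably representable counterexample to
Naimark's problem in ZFC, preprint, September 2026, arXiv:2609.26930.
\end
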